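# Stationary fluctuations of open ASEP at arbitrary asymmetry: sharp thresholds for the open KPZ fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang proved that, near the triple point and for fixed asymmetry $q$, the stationary height function of open ASEP converges to the stationary measure of the open KPZ fixed point. We determine the limit for every sequence $q_n$, with no condition on the two secondary boundary parameters. When the limiting boundary parameters do not sum to zero, the fixed point limit arises if and only if $\sqrt n(1-q_n)\to\infty$. We also show that, uniformly over bounded regions of the phase diagram, open ASEP has the same stationary fluctuations as open TASEP if and only if $\sqrt n(1-q_n)/\log n\to\infty$. The proofs rest on a positive two-line representation of the stationary measure that holds for all five parameters.

## 1. Introduction and main results

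### 1.1 Preface

Barraquand and Le Doussal [BLD] proposed a two-parameter family of processes as the stationary measures of the open KPZ fixed point. They predicted that it is the limit of stationary measures throughout the KPZ class on an interval. For the asymmetric simple exclusion process with open boundaries (open ASEP) with fixed asymmetry $q$, this was proved by Bryc, Wang and Wesołowski [BWW] in the fan region and by Wang and Yang [WY] in the shock region. Bryc and Zatitskii [BZ] treated the totally asymmetric case (open TASEP) by a two-line representation, in the spirit of [BCY].

When $1-q$ is of order $n^{-1/2}$, the limit is instead the stationary measure of the open KPZ equation [CK, Him, DGR, HW]. Schmid and Yang [SY4] recently gave a direct proof of this convergence in both regions, under Liggett's condition on the boundary rates. For fixed parameters they also obtained sharp total variation approximations [SY1, SY2, SY3]. In the shock region these again require Liggett's condition, which is the hypothesis of Bryc's two-layer representation [Br].

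Here we remove that condition from the representation and let all five parameters vary with $n$. This identifies the exact range of asymmetries in which the theorem of [WY] holds. It also gives an extension of that theorem to the whole phase diagram, with a second sharp threshold.

### 1.2 Open ASEP

On $\{1,\dots,n\}$, particles jump to vacant neighbours, at rate $1$ to the right and at rate $q\in[0,1)$ to the left. They enter and leave at site $1$ at rates $\alpha>0$ and $\gamma\ge0$. They leave and enter at site $n$ at rates $\beta>0$ and $\delta\ge0$. All such rates can be written as

$$\alpha=\frac{1-q}{(1+C)(1+D)},\quad \gamma=-CD\alpha,\qquad \beta=\frac{1-q}{(1+A)(1+B)},\quad \delta=-AB\beta,$$

with $A,C\ge0$ and $B,D\in(-1,0]$. The fan region is $AC<1$, the shock region is $AC>1$, the coexistence line is $A=C>1$, and the triple point is $A=C=1$. Liggett's condition is $B=D=-q$.

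Let $\mu_n$ be the stationary law of the occupation variables $(\tau_1,\dots,\tau_n)$ for parameters $(A_n,B_n,C_n,D_n,q_n)$. Let $\nu_n$ be the stationary law of open TASEP with the same $A_n,C_n$ and with $B=D=q=0$. The height function is

$$h_n(x)=\sum_{k\le nx}(2\tau_k-1),\qquad x\in[0,1].$$

### 1.3 Main results

**Assumption 1.1.** As $n\to\infty$,

$$\sqrt n(1-A_n)\to\mathsf a\in\mathbb R,\qquad \sqrt n(1-C_n)\to\mathsf c\in\mathbb R,\qquad \sqrt n(1-q_n)\to\kappa\in[0,\infty].$$

The sequences $B_n,D_n\in(-1,0]$ are arbitrary.

The condition on $q_n$ always holds along a subsequence. For $\omega\in C([0,1])$ put

$$m_\kappa(\omega)=-\frac1\kappa\log\int_0^1e^{-\kappa\omega_x}dx\quad(0<\kappa<\infty),\qquad m_\infty(\omega)=\min\omega .$$

Let $\eta^{(\mathsf a,\mathsf c,\kappa)}$ be the process whose density with respect to Wiener measure is proportional to $\exp((\mathsf a+\mathsf c)m_\kappa(\omega)-\mathsf a\omega_1)$. Let $\mathbb B$ be an independent standard Brownian motion.

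**Theorem 1.2.** *Under Assumption 1.1, the following hold under $\mu_n$, with weak convergence in $D([0,1])$.*

*(i) If $\kappa\in(0,\infty]$, then*

$$\frac{h_n}{\sqrt n}\Rightarrow\frac1{\sqrt2}\Big(\mathbb B+\eta^{(\mathsf a/\sqrt2,\ \mathsf c/\sqrt2,\ \kappa/\sqrt2)}\Big).\tag{1.1}$$

*If $\kappa=\infty$, then moreover $\|\mu_n-\nu_n\|_{\rm TV}\to0$.*

*(ii) If $\kappa=0$, then*

$$\Big(\frac{h_n(x)}{\sqrt n}-\frac12\int_0^x\big(\mathsf c-(\mathsf a+\mathsf c)g_n(y)\big)dy\Big)_{x\in[0,1]}\Rightarrow\mathbb B,$$

*where*

$$g_n(y)=\frac{y+r_n}{1+r_n+r_n'},\quad r_n=\frac{2(1+D_n)}{n(1-q_n)(1-D_n)},\quad r_n'=\frac{2(1+B_n)}{n(1-q_n)(1-B_n)}.$$

*(iii) If $\mathsf a+\mathsf c\neq0$, then $h_n/\sqrt n$ converges to $(\mathbb B+\eta^{(\mathsf a/\sqrt2,\mathsf c/\sqrt2,\infty)})/\sqrt2$ if and only if $\kappa=\infty$.*

The main theorem of [WY] is (1.1) with $q_n$ constant and $B_n,D_n$ convergent in $(-1,0]$. For $0<\kappa<\infty$ the limit is the open KPZ stationary measure. In that case what goes beyond [SY4] is that $B_n,D_n$ are arbitrary. For Gaussian fluctuations at fixed reservoir densities when $1-q$ is of order $1/n$, see [DELO].

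We next let $A_n,C_n$ be arbitrary. For two laws on $\{0,1\}^n$, define

$$\operatorname{dist}_n(\mu,\mu')=\min_{\text{couplings}}\mathbb E\Big[1\wedge \frac{\sup_x|h_n(x)-h_n'(x)|}{\sqrt n}\Big].$$

If this distance tends to zero, the two laws have the same fluctuation limits at scale $\sqrt n$, under any deterministic centering.

Put $\lambda_A=(1+A)^2/(4A)$, $\bar A=A_n\vee1$ and $\bar C=C_n\vee1$. The *shock measure* $\sigma_n$ is defined as follows. Choose $X\in\{0,\dots,n\}$ with

$$\mathbb P(X=k)\propto\lambda_{\bar C}^k\lambda_{\bar A}^{n-k}.$$

Given $X$, take the $\tau_i$ independent, with mean $1/(1+\bar C)$ for $i\le X$ and mean $\bar A/(1+\bar A)$ for $i>X$.

**Theorem 1.3.** *Let $(A_n,B_n,C_n,D_n,q_n)$ be any sequence of parameters with*

$$\frac{\sqrt n\,(1-q_n)}{\log(n+A_n+C_n)}\to\infty .\tag{1.2}$$

*(i) We have $\operatorname{dist}_n(\mu_n,\nu_n)\to0$.*

*(ii) If $\sqrt n(A_n\vee C_n-1)\to\infty$, then $\operatorname{dist}_n(\mu_n,\sigma_n)\to0$.*

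*Conversely, if $\liminf\sqrt n(1-q_n)/\log n<\infty$, then (i) fails for some $A_n,C_n\in[0,1]$ and some $B_n,D_n$.*

Thus the TASEP cases of the limit theorems in [BW, BWW, WWY] extend to all sequences satisfying (1.2). On the coexistence line $X$ is uniform, as in [BNW] for TASEP and in [SY2] for fixed parameters under Liggett's condition. Part (ii) needs neither restriction.

**Corollary 1.4.** *Assume (1.2), $A_n\to A\in[1,\infty)$ and $\sqrt n\log\big(A_n/(C_n\vee1)\big)\to\infty$. Then*

$$\frac1{\sqrt n}\Big(h_n(x)-nx\frac{A_n-1}{A_n+1}\Big)_{x\in[0,1]}\Rightarrow\frac{2\sqrt A}{1+A}\,\mathbb B .$$

**Remark 1.5.** In [WY] a Brownian limit is anticipated when $\mathsf a$ or $\mathsf c$ is $-\infty$ and the parameters stay off the coexistence line. The corollary confirms this under a separation condition, and some such condition is needed.

Indeed, suppose that $A_n\to1$, $\sqrt n\log A_n\to\infty$ and $\sqrt n\log(A_n/C_n)\to r\in(0,\infty)$. Then $rX\log A_n/(2\sqrt n)$ converges to a standard exponential variable $\mathcal E$. By Theorem 1.3(ii), the centered height at each $x>0$ converges to $\mathbb B_x-2\mathcal E/r$, with $\mathcal E$ independent of $\mathbb B$.

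**Remark 1.6.** We do not identify the limits when $\mathsf a$ or $\mathsf c$ is infinite and (1.2) fails. For fixed parameters, the total variation estimates of [SY1, SY2, SY3] are finer than convergence in $\operatorname{dist}_n$.

**Remark 1.7.** Theorem 2.1 below gives a two-line representation for the full range of parameters, whose existence was left open in [WY]. It is derived from the Enaud–Derrida matrices [ED].

The closest earlier idea is due to Schmid and Yang. Under Liggett's condition they write Bryc's weights as generating functions of a birth–death chain built from the level counts of a path [SY1], and they apply martingale estimates to the exponential of this chain [SY4]. Lemma 2.4 uses the same device. Our chain runs along the path in spatial order. It resembles the $q$-deformed Pitman transform of O'Connell and Pei [OP].

### 1.4 Outline of the rest of the paper

Section 2 establishes the representation and its basic estimates. Section 3 proves Theorem 1.2. Section 4 proves Theorem 1.3 and Corollary 1.4. We usually drop the index $n$ from the parameters, and we use $0^0=1$.

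## 2. A two-line representation for all parameters

### 2.1 The representation

Put $b=-B$, $d=-D$, $t=bd$ and $z=AC$. A *letter* is a pair $(\tau,\xi)\in\{0,1\}^2$. It has a step $s=\tau-\xi$ and a weight $v\in[t,1]$:

| $(\tau,\xi)$ | $(1,0)$ | $(1,1)$ | $(0,0)$ | $(0,1)$ |
|---|---|---|---|---|
| $s$ | $1$ | $0$ | $0$ | $-1$ |
| $v$ | $t$ | $b$ | $d$ | $1$ |

Under $\mathbb P$, let $\mathbf w=((\tau_k,\xi_k))_{k\le n}$ be a word of independent uniform letters. Let $\theta_k$ be independent uniform variables on $(0,1)$, independent of $\mathbf w$. Set

$$S_k=\sum_{i\le k}s_i,\qquad H_k=\sum_{i\le k}(\tau_i+\xi_i-1),$$

so that $h_n(k/n)=S_k+H_k$. Starting from $U_0=Q_0=0$, define

$$p_k=\frac{v_kq^{Q_{k-1}}-tq^{k-1}}{1-tq^{k-1}},\qquad \zeta_k=\mathbf 1_{\{\theta_k<p_k\}},\qquad U_k=U_{k-1}+\zeta_k,\qquad Q_k=S_k+U_k .$$

We call $\zeta_k=1$ a *push*. A down step from $Q_{k-1}=0$ is always pushed, and an up step from $Q_{k-1}=k-1$ never is. By induction,

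$$0\le Q_k\le k,\qquad 0\le p_k\le q^{Q_{k-1}}.$$

For TASEP, $U_n=-\min S$.

**Theorem 2.1.** *For all parameters,*

$$\mu_n(\tau)=\frac1{Z_n}\mathbb E\big[C^{U_n}A^{Q_n};\,(\tau_1,\dots,\tau_n)=\tau\big],\qquad Z_n=\mathbb E\big[C^{U_n}A^{Q_n}\big]>0.$$

*Proof.* A word of flat steps with no push has positive probability, so $Z_n>0$. After clearing denominators, the stationarity equations for the proposed weights are polynomial in $A,C$ and continuous in $q$. We may therefore assume $A,C,q\in(0,1)$.

We use the matrix product ansatz [DEHP] in transposed form. Suppose that operators $\mathsf X_1,\mathsf X_0$, a vector $f_0$ and a linear functional $\Lambda$ satisfy

$$\mathsf X_0\mathsf X_1-q\mathsf X_1\mathsf X_0=(1-q)(\mathsf X_0+\mathsf X_1),$$
$$(\alpha\mathsf X_0-\gamma\mathsf X_1)f_0=(1-q)f_0,\qquad \Lambda(\beta\mathsf X_1-\delta\mathsf X_0)=(1-q)\Lambda.$$

Then $\tau\mapsto\Lambda(\mathsf X_{\tau_n}\cdots\mathsf X_{\tau_1}f_0)$ solves the stationarity equations.

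We work with functions holomorphic in the unit disc, and put $Tf(y)=f(qy)$. To a letter attach the operator $y^s(1-vT)$, and let $\mathsf X_\tau$ be the sum of these operators over $\xi$. With $P=(1-Dy)T$, this gives

$$\mathsf d:=\mathsf X_1-1=y+BP,\qquad \mathsf e:=\mathsf X_0-1=y^{-1}(1-P).$$

Take $\Lambda f=f(A)$ and

$$f_k(y)=\frac{(Ctq^ky;q)_\infty}{(Cy;q)_\infty},\qquad (a;q)_j=\prod_{0\le i<j}(1-aq^i).$$

The three required relations become

$$\mathsf{ed}-q\,\mathsf{de}=1-q,\qquad(\mathsf e+CD\,\mathsf d)f_0=(C+D)f_0,\qquad\Lambda(\mathsf d+AB\,\mathsf e)=(A+B)\Lambda .$$

The first follows from $Py=qyP$. The second follows from $(1-Cy)f_0(y)=(1-Cty)f_0(qy)$. The third follows by substituting $y=A$.

Next, $f_{k-1}(y)=(1-Ctq^{k-1}y)f_k(y)$ and $f_{k-1}(qy)=(1-Cy)f_k(y)$. Hence

$$y^s(1-vT)\big[y^jf_{k-1}\big]=\big[(1-vq^j)+Cy\,(vq^j-tq^{k-1})\big]\,y^{j+s}f_k .$$

Up to the factor $1-tq^{k-1}$, this is one step of the chain from $Q_{k-1}=j$, with a push weighted by $C$. Iterating, we obtain for every word

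$$\Lambda\big(y^{s_n}(1-v_nT)\cdots y^{s_1}(1-v_1T)f_0\big)=(t;q)_n\,f_n(A)\;\mathbb E\big[C^{U_n}A^{Q_n}\mid\mathbf w\big].\tag{2.1}$$

Summing over $\xi$ completes the proof. ∎

### 2.2 Estimates

Let $\mathbf w^*$ be $\mathbf w$ read backwards, with $\tau$ and $\xi$ interchanged. Its walk is $k\mapsto S_{n-k}-S_n$.

**Lemma 2.2.** *The law of $(U_n,Q_n)$ given the word $\mathbf w^*$ is the law of $(Q_n,U_n)$ given the word $\mathbf w$.*

*Proof.* Again we may assume $A,C,q\in(0,1)$. By the $q$-binomial theorem, $f_0(y)=\sum_j\pi_jC^jy^j$ with $\pi_j=(t;q)_j/(q;q)_j$. So the left side of (2.1) equals

$$\sum_{j\ge-\min S}\pi_j\,C^jA^{j+S_n}\prod_{k=1}^n\big(1-v_kq^{j+S_{k-1}}\big).$$

Since $\pi_j(1-tq^j)=\pi_{j+1}(1-q^{j+1})$, this sum is unchanged when we replace $\mathbf w$ by $\mathbf w^*$ and interchange $A$ and $C$. The factor $f_n(A)$ depends only on $AC$. ∎

For a word of length $r\le n$, define

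$$V=U_r+\min S,\qquad R(\mathbf w)=\mathbb E[z^V\mid\mathbf w].$$

We have $V\ge0$, because $U$ is nondecreasing and $Q\ge0$. Lemma 2.2 gives $R(\mathbf w^*)=R(\mathbf w)$. For $I=\{i,\dots,j\}$, let $\mathbf w_I$ be the word formed by letters $i+1,\dots,j$.

**Lemma 2.3.** *Let $L\ge1$ be an integer.*

*(a) We have $\mathbb P(V>L\mid\mathbf w)\le nq^L$. If $z\ge1$, then $1\le R(\mathbf w)\le z^L\exp(znq^L)$.*

*(b) If $z\ge1$, then $z^{-\min_IS}R(\mathbf w_I)\le z^{-\min S}R(\mathbf w)$. If in addition $S_k\ge\min_IS+L$ for all $k\notin I$, then $R(\mathbf w)\le R(\mathbf w_I)\exp(znq^{L-1})$.*

*(c) For all real $u$ and all $k$, we have $\mathbb E\,e^{u(U_k-\mathbb EU_k)}\le e^{4u^2k}$.*

*Proof.* (a) Once $U\ge L-\min S$, we have $Q\ge L$, so each later push has conditional probability at most $q^L$. Hence $(V-L)_+$ is stochastically dominated by a Binomial$(n,q^L)$ variable.

(b) We remove one end of the word at a time. By reversal it suffices to treat $I=\{0,\dots,j\}$. The first inequality then reads $\mathbb E[z^{U_j}\mid\mathbf w]\le\mathbb E[z^{U_r}\mid\mathbf w]$, which is clear. Under the extra hypothesis, $Q_k\ge S_k-\min_IS\ge L-1$ for $j\le k<r$. So each of the last $r-j$ steps is pushed with conditional probability at most $q^{L-1}$.

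(c) For fixed $(\tau_i,\xi_i,\theta_i)$, the map $Q_{i-1}\mapsto Q_i$ is nondecreasing and $1$-Lipschitz, since $\zeta_i$ is nonincreasing in $Q_{i-1}$. Changing one such triple therefore changes $Q_k$ by at most $3$ and $U_k$ by at most $5$. Apply McDiarmid's inequality. ∎

**Lemma 2.4.** *Let $q>0$, $\varepsilon'=q^{-1}-1$ and $Y_k=(1-tq^{k-1})q^{-U_k}$. Then*

$$Y_n=\bar Y+M_n,\qquad \bar Y=Y_0+\varepsilon'\sum_{k=1}^nv_kq^{S_{k-1}},$$

*where, given $\mathbf w$, the process $M$ is a martingale from $0$ with increments*

$$\Delta M_k=\varepsilon'q^{-U_{k-1}}(1-tq^{k-1})(\zeta_k-p_k).$$

*Moreover, $\mathbb E[M_n^2\mid\mathbf w]\le\varepsilon'\bar Y(\bar Y-Y_0)$.*

*Proof.* A direct computation gives

$$Y_k-Y_{k-1}=\varepsilon'q^{-U_{k-1}}\big(tq^{k-1}+(1-tq^{k-1})\zeta_k\big)\ge0.$$

Replacing $\zeta_k$ by $p_k$ turns this into $\varepsilon'v_kq^{S_{k-1}}$, which proves the decomposition. The conditional variance of $\Delta M_k$ is at most

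$$\varepsilon'^2\,v_kq^{S_{k-1}}\cdot q^{-U_{k-1}}(1-tq^{k-1}).$$

The last factor is at most $Y_k\le Y_n$. Take expectations and sum over $k$. ∎

## 3. Proof of Theorem 1.2

It suffices to argue along subsequences. Put $\varepsilon=-\log q$ and $\bar v=\mathbb Ev_1=(1+b)(1+d)/4\in[1/4,1]$.

### 3.1 Reduction to the untilted chain

Suppose that, for some deterministic $u_n$, we have under $\mathbb P$

$$n^{-1/2}\big(h_n,\,S_n,\,U_n-u_n\big)\Rightarrow(h,\mathsf S,\mathsf U).\tag{3.1}$$

Lemma 2.3(c) then forces $u_n-\mathbb EU_n=O(\sqrt n)$. Together with Hoeffding's inequality for $S_n$, it shows that

$$G_n=A^{S_n}z^{U_n-u_n}$$

is bounded in every $L^p$. Jointly with (3.1), $G_n$ converges to $G=e^{-\mathsf a\mathsf S-(\mathsf a+\mathsf c)\mathsf U}$.

Since $C^{U_n}A^{Q_n}$ is a constant multiple of $G_n$, Theorem 2.1 applies. The law of $h_n/\sqrt n$ under $\mu_n$ therefore converges to the law of $h$ weighted by $G/\mathbb EG$.

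### 3.2 The case $\kappa>0$

By Donsker's theorem, $(S_{\lfloor n\cdot\rfloor},H_{\lfloor n\cdot\rfloor})/\sqrt n\Rightarrow(\omega,\mathbb B)/\sqrt2$, where $\omega$ and $\mathbb B$ are independent Brownian motions. We show that (3.1) holds with

$$\mathsf U=-m_\kappa(\omega/\sqrt2)=-m_{\kappa/\sqrt2}(\omega)/\sqrt2 .$$

This gives (1.1).

If $q_n$ stays away from $1$, Lemma 2.3(a) gives $V=O_{\mathbb P}(\log n)$, and we take $u_n=0$.

Now let $q_n\to1$, so that $\varepsilon\sqrt n\to\kappa$ and $n\varepsilon\to\infty$. By the law of large numbers, the measures $(n\bar v)^{-1}\sum_kv_k\delta_{(k-1)/n}$ converge in probability to Lebesgue measure on $[0,1]$. Use a Skorokhod representation in which these measures and the walk converge almost surely. Then

$$\frac1{\varepsilon\sqrt n}\log J_n\to-m_\kappa(\omega/\sqrt2),\qquad J_n:=\frac1{n\bar v}\sum_{k=1}^nv_kq^{S_{k-1}} .\tag{3.2}$$

For finite $\kappa$ this is convergence of integrals. For $\kappa=\infty$ it is the Laplace principle, since every interval has positive limiting mass.

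As $\min\omega<0$ almost surely, $J_n$ is bounded away from zero in probability. Since $Y_0$ is bounded and $n\varepsilon\to\infty$, we get $\bar Y/(\varepsilon'n\bar vJ_n)\to1$ in probability. The variance bound of Lemma 2.4 gives $Y_n/\bar Y\to1$ in probability. With

$$u_n=\frac1\varepsilon\log\frac{\varepsilon'n\bar v}{1-tq^{n-1}},$$

we conclude that $\varepsilon(U_n-u_n)=\log J_n+o_{\mathbb P}(1)$. Now (3.2) proves the claim.

When $\kappa=\infty$, we have shown that $U_n-u_n+\min S=o_{\mathbb P}(\sqrt n)$. So the ratio of $G_n$ to the TASEP weight $A^{S_n}z^{-\min S}$ tends to $1$ in probability. Both weights are bounded in every $L^p$, and their means have the same positive limit. Hence the normalized densities are close in $L^2$, and

$$\|\mu_n-\nu_n\|_{\rm TV}\to0,\qquad \mathbb E_{\mu_n}h_n(1)-\mathbb E_{\nu_n}h_n(1)=o(\sqrt n).\tag{3.3}$$

### 3.3 The case $\kappa=0$

Here $\varepsilon\sqrt n\to0$. Put

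$$\Gamma=Y_0+\varepsilon'n\bar v\sim1-t+n\varepsilon\bar v.$$

Expand $q^{S_{k-1}}$ to first order in Lemma 2.4, and use $\sum_kS_{k-1}=\sum_k(n-k)s_k$. The discarded terms are

$$\varepsilon'\varepsilon\sum_k(v_k-\bar v)S_{k-1}=O_{\mathbb P}(\varepsilon^2n)\qquad\text{and}\qquad O_{\mathbb P}(\varepsilon^3n^2).$$

Both are $o_{\mathbb P}(\varepsilon\sqrt n\,\Gamma)$. Therefore $Y_n/\Gamma-1=\varepsilon'\sqrt n\,(N_n+o_{\mathbb P}(1))$, where

$$N_n=\frac1{\sqrt n\,\Gamma}\sum_{k=1}^n\Big[(v_k-\bar v)-\varepsilon\bar v(n-k)s_k+\frac{\Delta M_k}{\varepsilon'}\Big].$$

The first two terms in the bracket are $O(\Gamma)$, because $|v_k-\bar v|\le1-t$. For the third term there are two cases.

*If $n\varepsilon\to\infty$*, Lemma 2.4 gives $M_n=O_{\mathbb P}(\sqrt\varepsilon\,\Gamma)=o_{\mathbb P}(\varepsilon\sqrt n\,\Gamma)$. The third term may then be dropped.

*If $n\varepsilon$ is bounded*, then $q^{-n}=O(1)$ and $1-tq^{k-1}=O(\Gamma)$, so the third term is also $O(\Gamma)$. Given the past and the $k$th letter, it has mean zero and variance

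$$\big(v_kq^{S_{k-1}}-tq^{k-1-U_{k-1}}\big)\big(q^{-U_{k-1}}-v_kq^{S_{k-1}}\big).$$

Both factors are $O(\Gamma)$. By Lemma 2.3(c), replacing $(S_{k-1},U_{k-1})$ by $(0,\mathbb EU_{k-1})$ changes each factor by $O(\varepsilon\sqrt n)=o(\Gamma)$ in $L^1$. So the predictable quadratic variation of $N_n$ is deterministic up to $o_{\mathbb P}(1)$.

In either case the martingale central limit theorem applies. Along a subsequence, $(h_n/\sqrt n,S_n/\sqrt n,N_n)$ has a centered Gaussian limit. Taking the logarithm of $Y_n/\Gamma$ gives (3.1), with

$$u_n=\varepsilon^{-1}\log\frac{\Gamma}{1-tq^{n-1}},\qquad \mathsf U=\lim N_n.$$

Weighting by $G$ shifts $h(x)$ by its covariance with $\log G$. We have

$$\operatorname{Cov}(2\tau_k-1,s_k)=\tfrac12,\qquad\operatorname{Cov}(2\tau_k-1,v_k)=-\tfrac14(1-b)(1+d).$$

Also $2(1-t)=(1-b)(1+d)+(1+b)(1-d)$. Hence the covariance of $2\tau_k-1$ with the $k$th bracket, divided by $\Gamma$, equals $-\frac12(1-g_n(k/n))+o(1)$, uniformly in $k$. The shift thus has derivative

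$$-\tfrac12\mathsf a+\tfrac12(\mathsf a+\mathsf c)(1-g_n)=\tfrac12\big(\mathsf c-(\mathsf a+\mathsf c)g_n\big).$$

This proves (ii).

### 3.4 The limits are distinct

The law of $\mathbb B+\eta$ determines the law of $\eta$, since Gaussian characteristic functions do not vanish. Let $\mathsf a+\mathsf c\ne0$. The log-densities below are continuous on the support of Wiener measure, so they may be compared pointwise.

For $0<\kappa<\infty$, the functional $m_\kappa-\min$ is not constant. For $\kappa=0$, each subsequential limit corresponds to a Brownian motion $\eta$ with affine drift. Its log-density is an affine functional, and $\min$ is not. In both cases the limit differs from the one for $\kappa=\infty$. This proves (iii). ∎

## 4. Proof of Theorem 1.3

Put

$$L=1+\Big\lceil\frac{4\log(n+A+C)}{1-q}\Big\rceil,\qquad\text{so that}\qquad q^{L-1}\le(n+A+C)^{-4}.$$

Condition (1.2) says that $L=o(\sqrt n)$.

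With $B,D,q$ held fixed, write $\mu(A,C)$ for the stationary law and $\mathfrak m(A,C)$ for its mean of $h_n(1)$. Write $\mathfrak m^0_n(A,C)$ for the corresponding TASEP mean. By Theorem 2.1, $\mu(A,1/A)$ is the Bernoulli product measure of density $A/(1+A)$, which we denote by $\mathrm{Ber}_A$.

We use the following monotonicity ([GNS, Lemma 2.1]; see [WY, Section 4.4] for this parametrization). If $A'\le A''$ and $C'\ge C''$, then $\mu(A',C')\preceq\mu(A'',C'')$, meaning that there is a coupling with $\tau'\le\tau''$ sitewise. In this coupling $\sup|h_n''-h_n'|=h_n''(1)-h_n'(1)$. Therefore

$$\operatorname{dist}_n\big(\mu(A',C'),\mu(A'',C'')\big)\le\frac{\mathfrak m(A'',C'')-\mathfrak m(A',C')}{\sqrt n}.\tag{4.1}$$

### 4.1 Mean heights in the fan region

**Lemma 4.1.** *(a) For $A>0$, the mean $\mathfrak m_r^0(A,0)$ is nondecreasing in $r$.*

*(b) If $A<1$, then $\mathfrak m_n^0(A,0)\le2A/(1-A)$.*

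*(c) If $C<A$, then $\mathfrak m_n^0(A,0)-\mathfrak m_n^0(A,C)\le2C/(A-C)$.*

*Proof.* For TASEP the two flat letters have equal weight, so $\mathfrak m_n^0$ is the tilted mean of $S_n=Q_n-U_n$. The reflection principle gives

$$\mathbb P(U_n=i,Q_n=j)=\rho_n(i+j),\qquad \rho_n(j)=\frac{j+1}{(n+1)4^n}\binom{2n+2}{n-j}.$$

For $C=0$, the endpoint has weights $A^j\rho_n(j)$. The ratio $\rho_{r+1}(j)/\rho_r(j)$ increases in $j$, which gives (a). The ratio $\rho_n(j)/(j+1)$ decreases in $j$, and the law with weights $(j+1)A^j$ has mean $2A/(1-A)$. This gives (b).

For (c), the sum $U_n+Q_n$ has weights $A^j\rho_n(j)\sum_{i\le j}(C/A)^i$. It is thus stochastically larger than for $C=0$. Given this sum, $U_n$ is a truncated geometric variable with mean at most $C/(A-C)$. Finally, $S_n=(U_n+Q_n)-2U_n$. ∎

**Lemma 4.2.** *Let $A\ge1/2$ and $C=0$. Let $L\le n$ be an integer with $q^L\le n^{-4}$ and $L\ge1/(1-q)$. For large $n$,*

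$$\mathfrak m(A,0)\le\mathfrak m_n^0(A,0)+13L.$$

*Moreover, the variable $\Theta=\sum_k\mathbb E[v_k\mid S]\,q^{S_{k-1}}$ has tilted mean at most $5L$.*

*Proof.* The tilt forces $U_n=0$. So the word has weight proportional to

$$A^{S_n}\mathbf 1_{\{S\ge0\}}\prod_k\big(1-v_kq^{S_{k-1}}\big).$$

*The mean of $S_n$.* Let $k$ be the last time at which $S_k\le L$. If $k<n$, then $S_{k+1}=L+1$. Given $k$ and the word up to time $k+1$, the remaining walk has density $1+O(n^{-3})$ with respect to the TASEP walk of length $n-k-1$ with $C=0$. By Lemma 4.1(a), the tilted mean of $S_n$ is at most $\mathfrak m_n^0(A,0)+L+2$.

*The mean of $\Theta$.* Let $Z_r^0=\mathbb E[A^{S_r};\,S_0,\dots,S_r\ge0]$. Consider words that begin with $L$ up steps and then stay at or above level $L$. They give

$$Z_n\ge\tfrac12(A/4)^LZ_{n-L}^0.$$

Also $Z_n^0\le\lambda_A^LZ^0_{n-L}$, and $A/(4\lambda_A)\ge1/9$. Hence $Z_n\ge\frac12\,9^{-L}Z_n^0$.

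In the absence of earlier pushes, $p_k\ge v_kq^{S_{k-1}}-q^{k-1}$. The $v_k$ are independent given $S$. Therefore

$$\mathbb P(U_n=0\mid S)\le\mathbf 1_{\{S\ge0\}}\,e^{-\Theta+L}.$$

The tilted probability of $\{\Theta>L+u\}$ is thus at most $2\cdot9^Le^{-u}$. Integrating in $u$ gives the bound $5L$.

*The mean of $H_n$.* Given $S$, a flat step at level $j$ contributes to $H_n$ with tilted mean

$$\frac{(d-b)q^j}{2-(b+d)q^j}\le(b+d)q^j.$$

So the tilted mean of $H_n$ is at most twice that of $\Theta$. Adding the bounds for $S_n$ and $H_n$ completes the proof. ∎

### 4.2 Approximation by the shock measure

**Proposition 4.3.** *Assume (1.2), $\sqrt A\le C\le A$ and $\sqrt n\log A\to\infty$. Then $\operatorname{dist}_n(\mu_n,\sigma_n)\to0$.*

*Proof.* Put $\Delta=1\wedge\log A$. Since $\lambda_C=\cosh^2(\frac12\log C)$, we have $\log\lambda_C\ge c_0\Delta\log A$ for an absolute constant $c_0>0$. Define

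$$\ell=\Big\lceil\Delta^{-1}\big(3L/c_0+n^{1/4}\Delta^{-1/2}\big)\Big\rceil .$$

Since $\sqrt n\Delta\to\infty$ and $z\le A^2$,

$$\Delta\ell=o(\sqrt n),\qquad\ell=o(n),\qquad z^LA^L\lambda_C^{-\ell}\to0.\tag{4.2}$$

Also $znq^{L-1}\le1/n$, so Lemma 2.3(a) gives $1\le R\le2z^L$ for large $n$.

**Step 1: localization at the minimum.** For $r\le n$, let $W_r$ be the measure on words of length $r$ whose density with respect to $\mathbb P$ is

$$\mathbb E[C^{U_r}A^{Q_r}\mid\mathbf w]=A^{S_r}z^{-\min S}R(\mathbf w).$$

Its total mass is $Z_r$. Let $k_*$ be the first minimizer of $S$.

Let $P_k$ be the law of independent letters, of which the first $k$ have law proportional to $C^{-s}$ and the rest have law proportional to $A^s$. On $\{k_*=k\}$ we have

$$W_r=\lambda_C^k\lambda_A^{r-k}\,R\,P_k .$$

Let $I_k=[k-\ell,k+\ell]\cap[0,r]$. Let $E_k$ be the event that $k$ is the first minimizer of $S$ on $I_k$. Let $F_k$ be the event that $S_i<S_k+L$ for some $i\notin I_k$.

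Under $P_k$, the processes $A^{S_k-S_{k+i}}$ and $C^{S_k-S_{k-i}}$ are supermartingales in $i$, with means $\lambda_A^{-i}$ and $\lambda_C^{-i}$. The maximal inequality gives

$$P_k(F_k)\le2A^L\lambda_C^{-\ell}.\tag{4.3}$$

As functions of the increments read outwards from $k$, the event $E_k$ is increasing and $F_k$ is decreasing. By Harris's inequality, $P_k(E_k\cap F_k)\le P_k(E_k)P_k(F_k)$.

Define the localized measure

$$\widetilde W_{r,k}=\lambda_C^k\lambda_A^{r-k}\,\mathbf 1_{E_k}\,R(\mathbf w_{I_k})\,P_k ,$$

and let $\widetilde Z_{r,k}$ be its mass. We compare it with the restriction of $W_r$ to $\{k_*=k\}$.

- Off $F_k$, the events $E_k$ and $\{k_*=k\}$ coincide, and $R(\mathbf w)/R(\mathbf w_{I_k})\in[1,e^{1/n}]$ by Lemma 2.3(b).
- On $F_k$, each of the two measures has mass at most $2z^LP_k(F_k)\widetilde Z_{r,k}$.

By (4.2) and (4.3), uniformly in $k\le r\le n$,

$$\big\|W_r(\,\cdot\cap\{k_*=k\})-\widetilde W_{r,k}\big\|=o(\widetilde Z_{r,k}).\tag{4.4}$$

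Draw $K$ with weights $\widetilde Z_{n,k}$, and then draw a word from the normalized measure $\widetilde W_{n,K}$. By (4.4), the resulting configuration $\tau$ has law within $o(1)$ of $\mu_n$ in total variation. Given $K$ and the letters of $\mathbf w_{I_K}$, the other $\tau_i$ are independent. They have the same means as under $\sigma_n$ given $X=K$.

**Step 2: the law of $K$.** Put $\vartheta=\log(\lambda_A/\lambda_C)\ge0$. By translation invariance there is a number $g>0$, independent of $r$ and $k$, with

$$\widetilde Z_{r,k}=g\,\lambda_A^re^{-\vartheta k},\qquad\ell\le k\le r-\ell.\tag{4.5}$$

Near the ends, the window lies within the first or the last $2\ell$ letters. Applying (4.4) with $r=2\ell$ gives

$$\sum_{k<\ell}\widetilde Z_{n,k}\le2\lambda_A^{n-2\ell}Z_{2\ell},\qquad\sum_{k>n-\ell}\widetilde Z_{n,k}\le2\lambda_C^{n-2\ell}Z_{2\ell}.\tag{4.6}$$

Along subsequences there are two cases.

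*Suppose $\liminf\vartheta\ell>0$.* Lemma 2.3(b) gives $Z_n\ge\lambda_A^{n-2\ell}Z_{2\ell}$. Hence

$$\mathbb P(K>n-\ell)=O(e^{-\vartheta(n-2\ell)})\to0.$$

By (4.5), $K=O_{\mathbb P}(\ell)$. Clearly $X=O_{\mathbb P}(\ell)$ as well.

*Suppose $\vartheta\ell\to0$.* Consider words of length $6\ell$. Give the middle third the measure $W_{2\ell}$. Give each letter of the first third the density $C^{-s}$, and each letter of the last third the density $A^s$.

This measure has mass $(\lambda_A\lambda_C)^{2\ell}Z_{2\ell}$, and it is dominated by $W_{6\ell}$ by Lemma 2.3(b). By the maximal inequality used for (4.3), a proportion $1-o(1)$ of its mass has $k_*\in[\ell,5\ell]$. So (4.4) and (4.5) give

$$Z_{2\ell}=O\big(\ell g\lambda_A^{2\ell}e^{2\vartheta\ell}\big)=O\big(\ell g\lambda_A^{2\ell}\big).$$

Both sums in (4.6) are therefore $O(\ell g\lambda_A^n)$. This is negligible against the bulk mass $g\lambda_A^n\sum_{k=\ell}^{n-\ell}e^{-\vartheta k}$, because $\vartheta\ell\to0$ and $\ell=o(n)$. The end regions are negligible for $X$ for the same reason. Thus the laws of $K$ and $X$ are $o(1)$ apart in total variation.

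**Step 3: coupling.** In both cases we can couple $\tau$ with a sample $\tau'$ of $\sigma_n$ so that, with probability tending to one, they agree outside an interval of length $O_{\mathbb P}(\ell)$. Then $\sup|h_n-h_n'|$ is at most the sum of the oscillations of $h_n$ and $h_n'$ on that interval.

Both $\mu_n$ and $\sigma_n$ lie stochastically between the product measures of densities $1/(1+C)$ and $A/(1+A)$. These densities are $\frac12+O(\Delta)$. For a centered walk with bounded independent increments, the maximal oscillation over intervals of length $o(n)$ is $o_{\mathbb P}(\sqrt n)$.

So, for each fixed $M$, both heights oscillate by at most $O(M\Delta\ell)+o_{\mathbb P}(\sqrt n)$ over all intervals of length $M\ell$. By (4.2), this is $o_{\mathbb P}(\sqrt n)$. ∎

**Lemma 4.4.** *If $A>\bar C$, then $\operatorname{dist}_n(\sigma_n,\mathrm{Ber}_A)\le4/\big(\sqrt n\log(A/\bar C)\big)$.*

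*Proof.* Put $T_A=\tanh(\frac12\log A)=(A-1)/(A+1)$. By concavity of $\tanh$,

$$\log\frac{\lambda_A}{\lambda_{\bar C}}=\int_{\log\bar C}^{\log A}\tanh\frac u2\,du\ge\frac{T_A}2\log\frac A{\bar C}.$$

The reciprocal of the left side bounds $\mathbb EX$. The two densities in $\sigma_n$ differ by at most $T_A$. The monotone coupling therefore gives $\mathbb E\sup|h_n-h_n'|\le2T_A\,\mathbb EX$, and the claim follows. ∎

### 4.3 Proof of (i), (ii) and Corollary 1.4

Reflection combined with particle–hole exchange swaps $(A,B)$ with $(C,D)$. It changes $\operatorname{dist}_n$ by at most a factor of $2$. So we may assume $A\ge C$.

Pass to a subsequence along which $\sqrt n(1-A)\to\mathsf a$ and $\sqrt n(1-C)\to\mathsf c$, with $-\infty\le\mathsf a\le\mathsf c\le\infty$. Every estimate below for $\mu$ also applies to TASEP.

**Case 1: $\mathsf a$ and $\mathsf c$ are finite.** Part (i) follows from (3.3).

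**Case 2: $\mathsf a$ is finite and $\mathsf c=\infty$.** Fix $M>\mathsf a$ and put $C'=1-M/\sqrt n$. For large $n$,

$$\mu(A,C')\preceq\mu(A,C)\preceq\mu(A,0).$$

By Lemma 4.2, (3.3) and Lemma 4.1(c),

$$\mathfrak m(A,0)-\mathfrak m(A,C')\le\Big(\frac2{M-\mathsf a}+o(1)\Big)\sqrt n .$$

By (4.1), replacing $C$ by $C'$ moves each of $\mu_n$ and $\nu_n$ by at most $2/(M-\mathsf a)+o(1)$. Apply Case 1 at $(A,C')$ and let $M\to\infty$.

**Case 3: $\mathsf a=\mathsf c=\infty$.** Fix $M>0$ and put $A'=1-M/\sqrt n$. Both $\mu(A,C)$ and $\mu(A',A')$ lie between $\mu(0,A')$ and $\mu(A',0)$. By Lemma 4.1(b), Lemma 4.2 and symmetry,

$$\mathfrak m(A',0)-\mathfrak m(0,A')\le(4/M+o(1))\sqrt n.$$

Apply (4.1) and Case 1 at $(A',A')$, and let $M\to\infty$.

**Case 4: $\mathsf a=-\infty$.** We prove (ii). Applying it to both ASEP and TASEP then gives (i).

If $C\ge\sqrt A$, use Proposition 4.3. Otherwise $\sigma_n$ is close to $\mathrm{Ber}_A$ by Lemma 4.4, and it remains to show the same for $\mu(A,C)$.

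If $C\le1/A$, then $\mathrm{Ber}_A\preceq\mu(A,C)\preceq\mu(A,0)$. By Lemmas 4.2 and 4.1(c),

$$\mathfrak m(A,0)-\mathfrak m(A,1/A)\le13L+\frac2{A^2-1}=o(\sqrt n),$$

and (4.1) applies.

If $1/A\le C\le\sqrt A$, couple the three laws monotonically:

$$\mu(A,\sqrt A)\preceq\mu(A,C)\preceq\mathrm{Ber}_A.$$

By Proposition 4.3 and Lemma 4.4, the two outer laws are $o(1)$ apart in $\operatorname{dist}_n$. Center their endpoints $h_n(1)$ at the Bernoulli mean and divide by $\sqrt n$. The resulting variables are ordered and tight, and they have the same subsequential limits in law. Their difference therefore tends to zero in probability. This difference bounds the rescaled uniform distance between the middle height function and the Bernoulli one.

This proves (i) and (ii). Corollary 1.4 follows from (ii), Lemma 4.4 and Donsker's theorem. ∎

### 4.4 Sharpness of the threshold

Suppose that $1-q_n=O(\log n/\sqrt n)$ along a subsequence.

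If $\sqrt n(1-q_n)$ is bounded along a further subsequence, take $A=1$ and $C=1-n^{-1/2}$. By Theorem 1.2(iii), the heights under $\mu_n$ and $\nu_n$ have different limits, so (i) fails.

Otherwise $\sqrt n(1-q_n)\to\infty$. Take $A=1$, $C=0$ and $B=D=-1/2$. Then $v_k\ge1/4$ and $L=o(\sqrt n\log n)$. Put $j=\log n/(4\varepsilon)$, so that $q^j=n^{-1/4}$ and $j\ge c\sqrt n$ for some $c>0$.

The number of $k\le n$ with $S_{k-1}\le j$ is at most $4n^{1/4}\Theta$. By Lemma 4.2, its tilted mean is at most $20n^{1/4}L=o(n)$. Moreover $S\ge0$. Since $b=d$, the increments of $H$ are independent and symmetric given $S$. Hence, for fixed $x>0$, under $\mu_n$,

$$\frac1{x\sqrt n}\int_0^xh_n(y)\,dy\ \ge\ c-o_{\mathbb P}(1)-\Xi_n,\qquad\mathbb E|\Xi_n|\le\sqrt x.$$

Under $\nu_n$, the walk $S$ is conditioned to stay nonnegative. After rescaling, it converges to a multiple of the Brownian meander [Bol]. The same average is then small in probability when $x$ is small. This average is a $1$-Lipschitz functional of $h_n/\sqrt n$ in the uniform norm. Thus $\operatorname{dist}_n(\mu_n,\nu_n)\not\to0$, which completes the proof of Theorem 1.3. ∎
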